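\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\nil}{\kw{nil}}
\newcommand{\alloc}[1]{\kw{alloc}\,#1.}
\newcommand{\free}[1]{\kw{free}\,#1.}
\newcommand{\rec}[1]{\kw{rec}\,#1.}
\newcommand{\ite}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\sys}{\triangleright}
\newcommand{\unq}[1]{(\bullet,#1)}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}

\title{The Space Complexity of Explicit Resource Management\\ in Channel-Based Concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
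\maketitle

\begin{abstract}
We determine the computational power of a given number of channels in the $\pi$-calculus with explicit allocation and deallocation. With $O(s)$ channels, the programs that are accepted by the uniqueness type system of de Vries, Francalanza and Hennessy and do not leak decide exactly $\NSPACE(s\log s)$. If $O(u)$ of the channels may leak, the class is $\bigcup_k\NSPACE(2^{u^k}s\log s)$. Memory-safe programs that need not be typeable decide exactly $\bigcup_k\DSPACE(2^{s^k})$, whether they deallocate explicitly or rely on an ideal garbage collector. Thus polynomially many channels yield PSPACE when their deallocation is certified by types, and EXPSPACE when it is not. This exponential price vanishes if threads are charged as well. As a case study, we find the optimal channel usage of an unbounded buffer of bits.
\end{abstract}

\section{Introduction}

This paper determines how much a channel-passing program can compute with a given number of channels. We work in $R\pi$, the $\pi$-calculus variant of Francalanza, de Vries and Hennessy \cite{FDH}, in which channels are the only resource and are obtained and returned by explicit commands. Its uniqueness type system \cite{DFH} rules out premature deallocation. Its amortised bisimulation preorder can certify that one well-typed program uses channels more sparingly than another.

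A preorder compares two given programs, and so leaves the underlying questions unanswered. How few channels suffice for a task? Does the type system exclude the most economical programs? Can explicit deallocation compete with garbage collection? And is the number of channels a measure of space in the usual sense, given that threads and pending messages cost nothing? These questions call for bounds that hold for \emph{all} programs with a given behaviour. We know of no earlier bounds of this kind for the calculus, and we give matching ones.

\subsection{Scenario:}

Consider a counter with increment, decrement and a test for zero. Holding the value $V$ as a linked chain of messages costs $V$ channels, and a chain of binary digits costs about $\log V$. Two other representations do better.

The first uses the \emph{order} in which $m$ channels are listed, which carries $\log m!$ bits. It needs $O(\log V/\log\log V)$ channels and can be typed, deallocations included.

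The second uses the \emph{multiplicity} of a pending message. The absence of a message cannot be observed, so the test for zero needs extra machinery, but for every $\varepsilon>0$ this machinery fits in $O((\log\log V)^\varepsilon)$ channels. The second counter can safely return its channels as $V$ falls. However, it typechecks only if those deallocations are removed.

We show that no cleverer program avoids this choice, and that these two ideas account for all the power of the calculus. Under mild assumptions on the budgets $u(n)\le s(n)$, the languages decided are exactly the following.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Programs & Budget & Languages & Theorem\\\hline
well-typed, leak-free & $O(s)$ channels & $\NSPACE(s\log s)$ & \ref{thm:inv}\\
safe & $O(s)$ threads & $\NSPACE(s\log s)$ & \ref{thm:inv}\\
well-typed & $O(s)$ channels, $O(u)$ leaked & $\bigcup_k\NSPACE(2^{u^k}s\log s)$ & \ref{thm:leak}\\
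safe, leak-free & $O(s)$ channels & $\bigcup_k\DSPACE(2^{s^k})$ & \ref{thm:safe}\\
safe, garbage-collected & $O(s)$ live channels & $\bigcup_k\DSPACE(2^{s^k})$ & \ref{thm:safe}
\end{tabular}
\end{center}

The first two rows justify the cost model of \cite{FDH}: for well-typed programs that return their memory, counting channels gives the same classes as counting everything. The other rows show that this justification needs both hypotheses. Without either, a program can move exponentially much information into uncharged messages. In particular, statically certified deallocation has an exponential price in channels, and this holds for all programs in the type system, not just for a particular implementation.

\subsection{Main Challenges:}

A bound on channels does not bound the state, since arbitrarily many threads may share one channel. We have to limit the use that can be made of them, and we do so by shortening runs in the manner of Rackoff \cite{Rackoff}. There are two obstacles. Channels are created and abandoned throughout a run, so there is no evident Petri net to which his bound applies. Moreover, a net with one place for each possible thread would give exponential space for well-typed programs too. We overcome the first obstacle by treating a breach of the budget as one more target of the shortened run. We overcome the second by proving that a well-typed program can deallocate only channels that are shared by boundedly many threads.

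For the converse, the second counter builds on the repeated squaring of Lipton \cite{Lipton}. In his construction a wrong guess blocks the computation, and the net depends on the size of the numbers. We need a single program that never gets stuck, that grows and shrinks with its contents, and that leaves no reference behind when it frees a channel.

\subsection{Paper Structure:}

Section~\ref{sec:lang} recalls the calculus and defines the measures of space. Section~\ref{sec:case} poses the question for the buffers of \cite{FDH}. Section~\ref{sec:limits} limits what a program can do with few channels, and Section~\ref{sec:counters} constructs the two counters. Section~\ref{sec:char} combines these into the characterisations above, and Section~\ref{sec:revisit} returns to the buffers. Section~\ref{sec:related} discusses related work and Section~\ref{sec:concl} concludes.

\section{The Language}\label{sec:lang}

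We recall $R\pi$ from \cite{FDH}. Let $c$ range over channels, $x,y$ over variables, $v$ over both, and $w$ over process variables.
\[
\begin{array}{rcl}
P,Q&::=&v_0!\tilde v.P\ \mid\ v_0?\tilde x.P\ \mid\ \nil\ \mid\ P\parallel Q\ \mid\ \ite{v=v'}{P}{Q}\\
&\mid&\rec wP\ \mid\ w\ \mid\ \alloc xP\ \mid\ \free vP
\end{array}
\]
Trailing occurrences of $\nil$ are omitted. A \emph{system} $M\sys P$ consists of a finite set $M$ of allocated channels and a closed process. Parallel composition is associative and commutative with unit $\nil$. A process is therefore a multiset of \emph{threads}, which are the processes other than $\nil$ and parallel compositions. The following reductions apply in any parallel context.
\[
\begin{array}{rcll}
M\sys c!\tilde c.P\parallel c?\tilde x.Q&\to&M\sys P\parallel Q\{\tilde c/\tilde x\}&(c\in M)\\
M\sys\ite{c=c}{P}{Q}&\to&M\sys P&(c\in M)\\
M\sys\ite{c=c'}{P}{Q}&\to&M\sys Q&(c\ne c',\ c,c'\in M)\\
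M\sys\rec wP&\to&M\sys P\{\rec wP/w\}\\
M\sys\alloc xP&\to&M\cup\{c\}\sys P\{c/x\}&(c\notin M)\\
M\sys\free cP&\to&M\setminus\{c\}\sys P&(c\in M)
\end{array}
\]
Allocation costs $+1$ and deallocation $-1$, so the cost of a computation is the change in $|M|$.

Every thread of a derivative of $P$ arises from a subterm of $P$ by substituting recursions for process variables and channels for variables. Hence there are finitely many \emph{templates}, each with at most $r$ places for channels, of which all such threads are instances. Here $r$ depends only on $P$. A reduction consumes at most two threads and creates boundedly many.

Channel types have the form $[\tilde T]^\alpha$, where $\tilde T$ lists the \emph{object types}. They may be recursive and are identified up to unfolding. The attribute $\alpha$ is unrestricted ($\omega$), affine ($1$), or unique after $i$ uses ($\unq i$). An environment $\Gamma$ is a multiset of assumptions $v:T$ and $w:\kw{proc}$. The assumption $v:[\tilde T]^{\alpha-1}$ is absent if $\alpha=1$, has attribute $\omega$ if $\alpha=\omega$, and has attribute $\unq i$ if $\alpha=\unq{i+1}$. It is undefined for $\alpha=\unq0$. The typing rules are:
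\begin{gather*}
\frac{\Gamma,v_0:[\tilde T]^{\alpha-1}\vdash P}{\Gamma,v_0:[\tilde T]^\alpha,\tilde v:\tilde T\vdash v_0!\tilde v.P}\qquad
\frac{\Gamma,v_0:[\tilde T]^{\alpha-1},\tilde x:\tilde T\vdash P}{\Gamma,v_0:[\tilde T]^\alpha\vdash v_0?\tilde x.P}\qquad
\frac{\Gamma\vdash P\quad\Delta\vdash Q}{\Gamma,\Delta\vdash P\parallel Q}\\[4pt]
\frac{v,v'\in\dom\Gamma\quad\Gamma\vdash P\quad\Gamma\vdash Q}{\Gamma\vdash\ite{v=v'}PQ}\qquad
\frac{\Gamma^\omega,w:\kw{proc}\vdash P}{\Gamma^\omega\vdash\rec wP}\qquad
\frac{}{w:\kw{proc}\vdash w}\qquad\frac{}{\emptyset\vdash\nil}\\[4pt]
\frac{\Gamma,x:[\tilde T]^{\unq0}\vdash P}{\Gamma\vdash\alloc xP}\qquad
\frac{\Gamma\vdash P}{\Gamma,v:[\tilde T]^{\unq0}\vdash\free vP}\qquad
\frac{\Gamma\prec\Gamma'\quad\Gamma'\vdash P}{\Gamma\vdash P}
\end{gather*}
Bound variables are fresh, and $\Gamma^\omega$ contains only unrestricted and process assumptions. The preorder $\prec$ is generated by the following changes to an environment.
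\begin{itemize}
\item \emph{Splitting} duplicates an unrestricted or process assumption, or replaces $v:[\tilde T]^{\unq i}$ by $v:[\tilde T]^1,\,v:[\tilde T]^{\unq{i+1}}$. \emph{Joining} is its inverse.
\item \emph{Weakening} drops an assumption.
\item \emph{Subtyping} changes an attribute from $\unq i$ to $\unq{i+1}$, from $\unq i$ to $\omega$, or from $\omega$ to $1$.
\item \emph{Revision} changes the object types of an assumption with attribute $\unq0$.
\end{itemize}
An environment $\Gamma$ is \emph{consistent} if $\Gamma'\prec\Gamma$ for some $\Gamma'$ with at most one assumption per channel.

Let $\B=[\,]^\omega$. We fix an \emph{interface} $\Gamma_0$, consisting of unrestricted assumptions on finitely many distinct channels, among them three constants $0,1,\bot:\B$. A \emph{program} is a system $M\sys P$ with $\dom\Gamma_0\subseteq M$. As in the configurations of \cite{FDH}, it is \emph{well-typed} if $\Gamma\vdash P$ for some $\Gamma$ such that $\dom\Gamma\subseteq M$ and $\Gamma_0,\Gamma$ is consistent.

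An \emph{observer} is a finite automaton whose transitions are labelled by actions $c!\tilde c$ and $c?\tilde c$ that involve only interface channels and respect their types. A \emph{state} is a system together with a state of the observer. A \emph{step} is either a reduction or a visible action. In the latter, a thread $c!\tilde c.P$ becomes $P$, or a thread $c?\tilde x.P$ becomes $P\{\tilde c/\tilde x\}$, while the observer takes a transition with that label. A \emph{run} is a sequence of steps. It stops if the observer reaches a final state. Reachability always refers to the observers of the problem at hand.

\begin{defi}[Safety]
A channel is \emph{live} in a state if it occurs in the process or in the interface. A program is \emph{safe} if, in every reachable state, every live channel is allocated.
\end{defi}

A program without $\kw{free}$ is always safe, provided that its initial channels are allocated. It is an ordinary $\pi$-calculus process, and its live channels are those kept by a collector that reclaims a channel as soon as its last occurrence disappears.

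To decide languages we give programs the usual read-only input tape. The interface contains $\kw{left},\kw{right},\kw{yes},\kw{no}:[\,]^\omega$ and $\kw{read}:[\B]^\omega$. For $z\in\{0,1\}^n$, the states of the observer are the head positions on $\bot z\bot$, starting at the left, and two final states. An output on $\kw{left}$ or $\kw{right}$ moves the head if possible. An input on $\kw{read}$ receives the scanned symbol. An output on $\kw{yes}$ or $\kw{no}$ \emph{announces the verdict} and leads to the corresponding final state.

\begin{defi}[Deciders]
A safe program \emph{decides} $L\subseteq\{0,1\}^*$ if, on every input, no run announces the wrong verdict and every run can be extended to one that announces a verdict.

Its \emph{channels}, \emph{live channels} and \emph{threads} are the functions of $n$ giving the largest number of allocated channels, live channels and threads in a state reachable on an input of length $n$. Its \emph{leak} is the largest number of channels still allocated when the verdict is announced. It is \emph{leak-free} if its leak is bounded by a constant.
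\end{defi}

As with weak bisimilarity, a decider may have infinite runs, as long as it can always still finish. Remark~\ref{rem:term} shows that the exponential gap does not depend on this convention.

A \emph{budget} is a function $s\ge2$ such that $s(n)$ can be computed from an input of length $n$ in space $O(s(n)+\log n)$. Logarithms are binary. We use three classical facts about constructible bounds $S=\Omega(\log n)$. The class $\NSPACE(S)$ is closed under complement \cite{Immerman,Szelepcsenyi}. It is contained in $\DSPACE(S^2)$ \cite{Savitch}. Finally, $\DSPACE(S)\not\subseteq\DSPACE(S')$ when $S'=o(S)$ \cite{SHL}.

\section{A Case Study}\label{sec:case}

The unbounded buffers of \cite{FDH} receive values on a channel $\kw{in}$, deliver them on a channel $\kw{out}$, and store them meanwhile as a chain
\[
c_1!(b_1,c_2)\parallel c_2!(b_2,c_3)\parallel\dots\parallel c_n!(b_n,c_{n+1}).
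\]
The implementation Buff never frees a link of this chain. The implementation eBuff frees each link as it is consumed, and is proved there to be strictly more efficient. It uses $n+O(1)$ channels to hold $n$ values. We ask how much further one can go when the values are bits.

\begin{defi}[Bit Buffers]
Let $\kw{in},\kw{out}:[\B]^\omega$ be in the interface, and allow the inputs $\kw{in}?0$ and $\kw{in}?1$. A \emph{bit buffer} is a safe program that is weakly bisimilar to the empty queue in the transition system
\[
\mathit{Queue}(\sigma)\xrightarrow{\kw{in}?b}\mathit{Queue}(\sigma b),\qquad
\mathit{Queue}(b\sigma)\xrightarrow{\kw{out}!b}\mathit{Queue}(\sigma).
\]
It \emph{holds} $n$ bits if its inputs so far outnumber its outputs by $n$. It is \emph{leak-free} if there is a constant $C$ such that from every reachable state it can reach one with at most $C$ allocated channels.
\end{defi}

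Section~\ref{sec:revisit} shows that the best well-typed leak-free bit buffers use $\Theta(n/\log n)$ channels. Without the typing requirement, any positive power of $\log n$ is enough.

\section{Limits on Channel Usage}\label{sec:limits}

\subsection{Bounded Sharing}

We first refine the subject reduction argument of \cite{DFH} so that it keeps track of the indices in unique attributes. Write $\Gamma\vdash_h P$ if there is a derivation in which all these indices are at most $h$.

\begin{defi}[Balance]
An environment \emph{owns} a channel if it has an assumption for it with a unique attribute. It is \emph{balanced} if the following hold for each channel $c$. All assumptions for $c$ have the same object types. If one of them has attribute $\unq i$, then the others are affine and there are at most $i$ of them.
\end{defi}

\begin{lem}[Structural Rules]\label{lem:struct}
If $\Gamma,\Delta$ is balanced and $\Gamma\prec\Gamma'$, then $\Gamma',\Delta$ is balanced, $\dom\Gamma'\subseteq\dom\Gamma$, and $\Gamma',\Delta$ owns only channels owned by $\Gamma,\Delta$. In particular, consistent environments are balanced.
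\end{lem}
\begin{proof}
Splitting a unique assumption raises both its index and the number of affine assumptions by one, and joining lowers both. Splitting or joining unrestricted assumptions concerns a channel that is not owned, and so does subtyping from $\omega$ to $1$. The other cases of subtyping raise an index or end ownership. Weakening removes an assumption. Revision applies to an assumption with index $0$, which by balance is the only one for its channel.
\end{proof}

\begin{lem}[Substitution]\label{lem:subst}
If $\Gamma\vdash_hP$, then $\Gamma\{\tilde c/\tilde x\}\vdash_hP\{\tilde c/\tilde x\}$. If $\Gamma^\omega,w:\kw{proc}\vdash_hP$, then $\Gamma^\omega\vdash_hP\{\rec wP/w\}$.
\end{lem}
\begin{proof}
For the first claim, substitute throughout the derivation. Environments are multisets, so the substitution need not be injective.

For the second, replace each assumption $w:\kw{proc}$ in the derivation by a copy of $\Gamma^\omega$. Splitting, joining and weakening of the former can be imitated on the latter. Each axiom for $w$ is replaced by the derivation of $\Gamma^\omega\vdash_h\rec wP$. The two copies of $\Gamma^\omega$ at the root come from one by splitting. Neither transformation introduces a new type.
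\end{proof}

\begin{lem}[Bounded Sharing]\label{lem:sharing}
Every well-typed program is safe. Moreover, it has a constant $\kappa$, independent of the observer, with the following property. A channel that occurs in more than $\kappa$ threads of a reachable state is not deallocated in any continuation from that state.
\end{lem}
\begin{proof}
Let $h$ bound the indices in the derivation for the program, and let $\kappa=h+1$. A \emph{typing} of a state gives each thread $\theta$ an environment with $\Gamma_\theta\vdash_h\theta$, such that the multiset union $\Sigma$ of $\Gamma_0$ and all the $\Gamma_\theta$ is balanced and $\dom\Sigma\subseteq M$.

Suppose that $\Gamma\vdash_hP$. Inverting the rules for $\prec$, $\parallel$ and $\nil$ gives environments for the threads of $P$ whose union $\Gamma'$ satisfies $\Gamma\prec\Gamma'$. By Lemma~\ref{lem:struct}, the initial state therefore has a typing. The same observation lets us decompose the continuation of a thread after a step. It also lets us assume that the derivation for each thread ends with the rule for its outermost construct.

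We claim that every step turns a typing into a typing, that only an owned channel is deallocated, and that a channel becomes owned only by being allocated.
\begin{itemize}
\item A conditional keeps its environment. So does a recursion, by Lemma~\ref{lem:subst}.
\item An allocation adds an assumption with attribute $\unq0$ for some $c\notin M$. There is no other assumption for $c$, since $\dom\Sigma\subseteq M$.
\item A deallocation of $c$ removes an assumption with attribute $\unq0$. So $c$ was owned, and by balance no assumption for it remains.
\item In a communication on $c$, the sender and receiver use assumptions for $c$ with equal object types. The assumptions for the values pass unchanged to the receiver, whose continuation is typed by Lemma~\ref{lem:subst}. If $c$ is not owned, it stays so. If it is owned, there are two possibilities. Either both assumptions used are affine and disappear, or one is affine and the other is the unique one. In the second case the index and the number of affine assumptions both fall by one.
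\item A visible action is a communication with a partner typed by copies of assumptions in $\Gamma_0$.
\end{itemize}
This proves the claim.

By induction on derivations, every channel occurring in $\theta$ lies in $\dom\Gamma_\theta$. Hence the program is safe. An owned channel has at most $h+1$ assumptions, so it occurs in at most $\kappa$ threads. A channel occurring in more threads is therefore allocated and not owned. By the claim it can never become owned, and so is never deallocated.
\end{proof}

\subsection{Short Runs}

Given $\kappa\ge0$, call a channel \emph{crowded} in a state if it belongs to the interface or occurs in more than $\kappa$ threads. For $\kappa=0$, crowded means live. We \emph{describe} a state by numbering its live channels, and listing the state of the observer and the distinct threads with their multiplicities in binary. Renamings always fix the interface.

The next lemma makes no use of types. It adapts the induction of Rackoff \cite{Rackoff} to a changing set of channels.

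\begin{lem}[Short Runs]\label{lem:short}
For each safe program and each $\kappa$ there is a constant $k$ with the following property. Take an observer with $E$ states, and numbers $m\ge u\ge2$. Suppose that every reachable state has at most $m$ live channels and at most $u$ crowded channels. If some run reaches a given final state of the observer, then so does a run all of whose states have descriptions of at most
\[
2^{u^k}(m\log m+\log E)
\]
bits.
\end{lem}
\begin{proof}
Since the program is safe, the side conditions $c\in M$ always hold, and a newly allocated channel is never live beforehand. Up to renaming, we may therefore forget $M$, treat $\kw{free}$ as a silent prefix, and let $\kw{alloc}$ choose any channel that is not live.

We use these rules also for \emph{extended} states. In these, each of finitely many threads has a multiplicity in $\mathbb N\cup\{\infty\}$, where $\infty\pm1=\infty$. Call an extended state \emph{terminal} if
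\begin{itemize}
\item the observer is in the given final state, or
\item more than $m$ channels are live, or
\item more than $u$ channels are crowded.
\end{itemize}
Increasing multiplicities preserves terminality. It also preserves runs, once the channels allocated along the run have been chosen entirely new.

Let $d=O(u^r)$, with $d\ge2$, bound the number of distinct threads that can be formed from $u$ given channels. All channels in a thread of infinite multiplicity are crowded. So a non-terminal state has at most $d$ infinite multiplicities.

We count the non-terminal states whose finite multiplicities are all below $B$. Such a state is determined up to renaming by the following data: the state of the observer, the set of crowded channels among $m$ numbered ones, the at most $\kappa m$ threads containing an uncrowded channel, and the multiplicities of at most $d$ other threads. Hence there are at most
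\begin{equation}\label{eq:count}
A\,(B+1)^d\quad\text{such states, where}\quad\log A=O(m\log m+\log E).
\end{equation}
Define
\[
\ell_0=0,\qquad B_j=2\ell_j+\kappa+1,\qquad \ell_{j+1}=\ell_j+A(B_j+1)^d.
\]

\emph{Claim.} If an extended state with at least $d+1-j$ infinite multiplicities can reach a terminal state, then it can do so within $\ell_j$ steps.

For $j=0$ the state is itself terminal. For $j+1$, take a shortest run to a terminal state. No two of its states are renamings of each other. Let $X$ be the first of them that is terminal or has a thread $\theta$ of finite multiplicity at least $B_j$. By \eqref{eq:count}, $X$ is reached within $A(B_j+1)^d$ steps. If $X$ is terminal we are done.

Otherwise, let $X'$ be $X$ with the multiplicity of $\theta$ raised to $\infty$. It has at least $d+1-j$ infinite multiplicities and can reach a terminal state. By induction it can do so within $\ell_j$ steps. This run consumes at most $2\ell_j$ copies of $\theta$, so it can also be performed from $X$, and more than $\kappa$ copies of $\theta$ then remain. The two end states have the same observer state, the same live channels and the same crowded channels. So the one reached from $X$ is terminal too, and the claim follows.

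Apply the claim to the initial state with $j=d+1$. The resulting run is a genuine run of the program. By hypothesis it cannot exceed the bounds $m$ and $u$, so it ends in the given final state. From the recurrence,
\[
\log(\ell_{j+1}+2)\le d\log(\ell_j+2)+\log A+O(d),
\]
and hence $\log(\ell_{d+1}+2)\le2^{O(d\log d)}\log A$. Multiplicities along the run are $O(\ell_{d+1}+1)$. Each of its states lists at most $\kappa m$ threads of multiplicity at most $\kappa$, and at most $d$ others. Its description thus takes $2^{O(d\log d)}(m\log m+\log E)$ bits. Since $d=O(u^r)$ and $u\ge2$, the stated bound holds for large enough $k$.
\end{proof}

\section{Resource-Conscious Counters}\label{sec:counters}

We write our programs as \emph{controllers}. A controller is a finite flowchart in which each node $q$ has a list $\tilde x$ of typed registers. We give the node an unrestricted channel, also written $q$, and compile it to
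\[
\rec w\,q?\tilde x.(w\parallel P_q).
\]
The body $P_q$ has no recursion and uses only $\tilde x$ and unrestricted \emph{static} channels, meaning channels of the initial system. It passes control on by a single output $q'!\tilde v$. One such output is present initially, so only one node is active at a time.

Registers arrive by input, so they may have affine or unique types without violating the typing rule for recursion. Loops, variables of finite range and non-recursive subroutines are coded in the flowchart. A nondeterministic choice of $x\in\{0,1\}$ is made by $\kw{coin}!0\parallel\kw{coin}!1\parallel\kw{coin}?x.\kw{coin}?y.P$. A controller itself accounts for $O(1)$ channels and threads.

An operation is \emph{reliable} if it can be completed from every state reached during its execution, and every completion has the specified effect. A \emph{counter} starts at zero and offers reliable increment, decrement of a positive value, and test for zero. It \emph{works below $V$} during an operation if its old and new values are at most $V$, and likewise between operations.

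\subsection{Counting with Permutations}

\begin{lem}[Permutation Counter]\label{lem:perm}
There is a well-typed counter that has $O(\log V/\log\log V)$ allocated channels and threads whenever it works below $V\ge4$. At rest with value zero, it has only its static channels.
\end{lem}
\begin{proof}
\emph{Stacks.} A stack of elements of type $T$ is a pair of registers $e:\B$ and $p:S_T$, where
\[
S_T=\mu X.[\B,T,X]^{\unq1}.
\]
The flag $e$ is $0$ when the stack is empty, in which case $p$ is a static channel that is never read. Pushing $v$, and popping into $y$ from a non-empty stack, are
\[
\alloc x\bigl(x!(e,v,p)\parallel K(1,x)\bigr)
\qquad\text{and}\qquad
p?(e',y,p').\free p\,K'(e',p',y),
\]
where $K$ and $K'$ continue with the new registers. In a push, the unique assumption for $x$ splits into an affine one for the output and one of type $S_T$. In a pop, the input leaves $p$ with attribute $\unq0$, so it may be freed. Each element costs one channel and one thread.

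\emph{Labels.} A \emph{label} is a newly allocated channel, split into a \emph{key} of type $[\,]^{\unq1}$ and a \emph{tag} of type $[\,]^1$. A conditional tests whether a key $x$ and a tag $y$ belong to the same label, without consuming either. If they do, the well-typed process $y!()\parallel x?().\free x\,K$ destroys the label.

\emph{Representation.} The counter is a pair $(F,G)$, where $F=c_1\dots c_m$ lists the keys of $m$ labels and $G$ lists their tags in some order. Let $d_i\in\{0,\dots,m-i\}$ be the number of $j>i$ such that $c_j$ precedes $c_i$ in $G$. The vectors $(d_1,\dots,d_m)$ correspond bijectively to the $m!$ orders. We read such a vector as a mixed-radix number, with $d_1$ least significant, and add $\sum_{j<m}j!$ to obtain the value. The value is zero exactly when $F$ is empty.

To increment $(F,G)$:
\begin{itemize}
\item if $F$ is empty, create a label $c$ and return $(c,c)$;
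\item if $F=cF_1$ and $c$ is not last in $G$, exchange $c$ with its right neighbour in $G$;
\item if $F=cF_1$ and $G=G_1c$, increment $(F_1,G_1)$ to $(F_2,G_2)$ and return $(cF_2,cG_2)$.
\end{itemize}
The second case raises $d_1$ and changes no other digit. The third resets $d_1$ and carries. When all digits overflow, the result has $m+1$ labels and all digits zero. So the value rises by one.

Decrementing $(cF_1,G)$ is the inverse:
\begin{itemize}
\item if $F_1$ is empty, destroy $c$ and return the empty pair;
\item if $c$ is not first in $G$, exchange $c$ with its left neighbour in $G$;
\item otherwise $G=cG_1$; decrement $(F_1,G_1)$ to $(F_2,G_2)$ and return $(cF_2,G_2c)$.
\end{itemize}

We keep $F$ and $G$ on two stacks. A third stack is used to traverse $G$, and two more hold the keys and tags set aside by the recursion. Keys and tags are moved but never copied or dropped, so the controller is well-typed and uses $3m+O(1)$ channels and $O(m+1)$ threads. A value represented with $m\ge1$ labels is at least $(m-1)!$, which gives the bound.
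\end{proof}

\subsection{Counting with Pending Messages}

The second counter uses a list of \emph{levels} $1,\dots,D$. Each level has a fixed number of \emph{piles} of tokens and a \emph{frame} holding a value from a fixed finite set. The controller can:
\begin{itemize}
\item move between adjacent levels and detect the ends of the list;
\item add an empty level at the top, or remove the top level if its piles are empty;
\item read and write the frame of the current level;
\item \emph{put} a token on a pile of the current level, or \emph{try} such a pile.
\end{itemize}
A try either removes a token and reports success, or changes nothing and reports failure. It may fail on a non-empty pile, but on such a pile success is always possible. To \emph{take} a token is to try until success, which is reliable if the pile is non-empty.

\begin{lem}[Levels]\label{lem:levels}
For each $k\ge2$, these operations have two reliable implementations using $O(1+D^{1/k})$ channels. The first is well-typed, and $D$ is the largest number of levels so far. The second is safe, and $D$ is the current number of levels.
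\end{lem}
\begin{proof}
We keep a \emph{pool} of channels $p_0,p_1,\dots$, of which $p_0$ is static. List the tuples $i_1\ge\dots\ge i_k\ge0$ in lexicographic order, starting with the zero tuple at position $0$. The \emph{address} of level $j$ is $(p_{i_1},\dots,p_{i_k})$ for the tuple at position $j$. There are $\binom{i+k-1}{k}\ge i^k/k!$ tuples with $i_1<i$. Hence $D$ levels need only $O(1+D^{1/k})$ pool channels.

All data are pending outputs on one static channel $\kw{bag}:[\B,\dots,\B]^\omega$ of arity $k+1$. The first component of a message is one of finitely many static constants, and says what kind of message it is. There are:
\begin{itemize}
\item one message for each token, giving its pile and the address of its level;
\item one message for each level, giving the value of its frame and its address;
\item one \emph{link} for each consecutive pair $p_i,p_{i+1}$, padded with $p_0$;
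\item one permanent blank message, so that the bag is never empty.
\end{itemize}
To try a pattern, the controller receives a message from $\kw{bag}$ and inspects it with conditionals. If the message does not match, it is sent again and the try fails. Any message can be received, so tries behave as specified. Frames and links are looked up by taking them and putting them back.

The registers hold the current address, the top address and the last pool channel. To find the next tuple, take the largest $j$ such that $j=1$ or $i_j\ne i_{j-1}$, increase $i_j$, and set the later entries to $0$. To find the previous tuple, decrease the last non-zero entry and set the later entries equal to it. Both need only equality tests and links. A pool channel and its link are created when the top address first needs them.

In the first implementation, pool channels are coerced to type $\B$ on allocation and kept for reuse. All types are unrestricted, and the controller is well-typed.

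The second implementation differs only when the top tuple goes from $(i+1,0,\dots,0)$ back to $(i,\dots,i)$. The level removed was the only one whose address contained $p_{i+1}$. Its piles are empty and its frame has been taken. The controller takes the last link, updates its registers and frees $p_{i+1}$, which then occurs nowhere. So this implementation is safe.
\end{proof}

It remains to obtain exact tests from tries. We use the repeated squaring of Lipton \cite{Lipton}, with tests that undo a failed attempt and start again, as in \cite{Czerner}.

A \emph{ruler of length $N$} is a variable with range $0,\dots,N$ that has reliable operations for moving up and down by one, and reliable tests for the values $0$ and $N$. Suppose we are given a ruler $R_1$ of length $N_1\ge1$, initially zero. Define $N_j$ by
\[
N_{j+1}+1=(N_j+1)^2 .
\]
A \emph{gauge} on level $j$ is a pair of piles $(x,\bar x)$ with $N_j$ tokens in total. Its value is the size of $x$. It moves up or down by taking a token from one pile and putting it on the other.

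Each level has three gauges: a \emph{digit} and two \emph{scratch} gauges. The scratch gauges of level $j$, read as a two-digit number in base $N_j+1$, form a variable $R_{j+1}$ with range $0,\dots,N_{j+1}$. Given reliable tests for both piles of these gauges, the usual carrying and borrowing make $R_{j+1}$ a ruler.

\begin{lem}[Exact Tests]\label{lem:test}
If $R_1,\dots,R_j$ are zero, then either pile of a gauge on level $j$ can be reliably tested for emptiness, leaving all gauges and rulers unchanged.
\end{lem}
\begin{proof}
We use induction on $j$. The variable $R_j$ is a ruler: for $j=1$ it is given, and for $j>1$ its operations use tests on level $j-1$, which need only $R_1,\dots,R_{j-1}$ to be zero. These operations do not touch level $j$. To test $x$, repeat the following pass; the test for $\bar x$ is symmetric.
\begin{enumerate}
\item Try $x$. On success, put the token back and return \emph{non-empty}.
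\item While $R_j\ne N_j$ and a try of $\bar x$ succeeds, move $R_j$ up.
\item Record whether $R_j=N_j$.
\item While $R_j\ne0$, move $R_j$ down and put a token on $\bar x$.
\item If the recorded answer was positive, return \emph{empty}.
\end{enumerate}
Every pass restores the piles and $R_j$. The answer \emph{non-empty} is plainly correct. The answer \emph{empty} is given only after $N_j$ tokens have been removed from $\bar x$, so it is correct too.

Each loop has at most $N_j$ iterations, so a pass can be completed from any point. A fresh pass can always return. If $x$ is non-empty, the try in step 1 can succeed. Otherwise $\bar x$ has $N_j$ tokens and every try in step 2 can succeed.

Operations on level $j$ call only operations on level $j-1$, or on $R_1$. So each level has boundedly many suspended calls, whose return points and flags fit in its frame. A single finite controller therefore serves all levels.
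\end{proof}

\begin{lem}[Tower Counter]\label{lem:tower}
Given a ruler $R_1$ of length $N_1\ge1$, there is a counter that has at most $t+2$ levels whenever it works below $(N_1+1)^{2^t}$, for $t\ge0$. Between operations $R_1$ is zero, and at value zero there are no levels.
\end{lem}
\begin{proof}
The value is written in mixed radix in the digits of the levels. Level $1$ is least significant, and the top digit is non-zero. All rulers are zero between operations. The value is zero exactly when there are no levels. Increment and decrement carry and borrow in the usual way, using Lemma~\ref{lem:test}.

When a carry passes the top level $D$, we add an empty level. We count $R_{D+1}$ up to $N_{D+1}$, at each step putting a token on the pile $\bar x$ of each of the three new gauges, and then count it down again. When a decrement makes the top digit zero, all three top gauges are zero. We then take their tokens by the same counting, and remove the level. The digit below, if there is one, has just been set to its maximum by the borrow, so it is non-zero.

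A value with $D\ge2$ digits is at least $N_{D-1}+1=(N_1+1)^{2^{D-2}}$, which gives the bound.
\end{proof}

\section{Characterisation}\label{sec:char}

We now translate between programs and Turing machines, in both directions.

\begin{lem}[From Programs to Machines]\label{lem:toTM}
Let $u\le s$ be budgets. Suppose that a safe program decides $L$ with $O(s)$ live channels, and that for some $\kappa$ its reachable states have $O(u)$ crowded channels. Then $L\in\NSPACE\bigl(2^{u^k}(s\log s+\log n)\bigr)$ for some $k$.
\end{lem}
\begin{proof}
The observer for an input of length $n$ has $n+4$ states. The machine computes the bound of Lemma~\ref{lem:short} and guesses a run step by step, storing only the description of the current state. It reuses the numbers of channels that are no longer live. It rejects if the description exceeds the bound, and accepts if the program announces $\kw{yes}$.

If the input is not in $L$, no run announces $\kw{yes}$. If it is in $L$, Lemma~\ref{lem:short} provides such a run within the bound. The constant in $O(u)$ is absorbed by increasing $k$, since $u\ge2$.
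\end{proof}

\begin{lem}[From Machines to Programs]\label{lem:fromTM}
Let $S=\Omega(\log n)$ be constructible and $L\in\NSPACE(S)$. There is a controller that decides $L$ using any three counters, which work below $2^{O(S(n))}$ and are zero when the verdict is announced. Apart from the counters, it is well-typed.
\end{lem}
\begin{proof}
Take nondeterministic machines for $L$ and for its complement, each with one work tape and using space $O(S)$ on all computations. As in \cite{Minsky}, the two halves of the work tape are stacks coded as numbers below $2^{O(S(n))}$. They are pushed and popped by multiplication and division by a constant, with the help of the third counter.

The controller chooses one of the machines and simulates it. After each simulated step it may give up, and it must do so if the machine halts without accepting. On giving up it empties the counters, rewinds the input head and starts again. If the machine accepts, the controller empties the counters and announces the corresponding verdict. Every verdict is correct. Since the counters are reliable, from every state the controller can restart and follow an accepting computation of the appropriate machine.
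\end{proof}

\begin{thm}[Channels and Leaks]\label{thm:leak}
Let $u\le s$ be budgets with $s\log s=\Omega(\log n)$. A language is decided by a well-typed program with $O(s)$ channels and leak $O(u)$ if and only if it lies in
\[
\bigcup_k\NSPACE\bigl(2^{u^k}s\log s\bigr).
\]
\end{thm}
\begin{proof}
Take such a program, and $\kappa$ as in Lemma~\ref{lem:sharing}. A channel that is crowded in a reachable state is never deallocated afterwards, and a verdict can be reached from that state. So the number of crowded channels is at most the leak, and Lemma~\ref{lem:toTM} applies.

Conversely, let $L\in\NSPACE(2^{u^k}s\log s)$ with $k\ge2$. The program first computes
\[
N_1=2^{s(n)\lceil\log s(n)\rceil}-1
\]
in a permutation counter. As $s$ is a budget, this can be done by simulating a deterministic machine with finitely many further permutation counters, all working below $2^{O(s\log s)}$. By Lemma~\ref{lem:perm}, they need $O(s)$ channels. Two permutation counters whose values sum to $N_1$ then form a ruler $R_1$.

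Now run the controller of Lemma~\ref{lem:fromTM} with three tower counters over $R_1$, using the well-typed implementation of Lemma~\ref{lem:levels} with parameter $k$. They can share $R_1$, since it is zero between operations. They work below $(N_1+1)^{2^t}$ with $t=u^k+O(1)$. By Lemmas~\ref{lem:tower} and~\ref{lem:levels}, they use $O(u)$ channels. Before announcing the verdict, the program empties all permutation counters. Only the static channels and the three pools then remain.
\end{proof}

\begin{thm}[Invariance]\label{thm:inv}
For a budget $s$ with $s\log s=\Omega(\log n)$, the following are equivalent:
\begin{enumerate}
\item $L\in\NSPACE(s\log s)$;
\item $L$ is decided by a well-typed leak-free program with $O(s)$ channels and $O(s)$ threads;
\item $L$ is decided by a well-typed leak-free program with $O(s)$ channels;
\item $L$ is decided by a safe program with $O(s)$ threads.
\end{enumerate}
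\end{thm}
\begin{proof}
Lemma~\ref{lem:fromTM} with permutation counters shows that (1) implies (2). Clearly (2) implies (3) and (4). Theorem~\ref{thm:leak} with $u=2$ shows that (3) implies (1). Finally, a state with $O(s)$ threads has $O(s)$ live channels and a description of $O(s\log s+\log n)$ bits. Guessing a run therefore shows that (4) implies (1).
\end{proof}

\begin{thm}[Safe Programs]\label{thm:safe}
For a budget $s=\Omega(\log\log n)$, the following are equivalent:
\begin{enumerate}
\item $L\in\bigcup_k\DSPACE(2^{s^k})$;
\item $L$ is decided by a safe leak-free program with $O(s)$ channels;
\item $L$ is decided by a well-typed program without $\kw{free}$, with $O(s)$ channels;
\item $L$ is decided by a safe program with $O(s)$ live channels.
\end{enumerate}
\end{thm}
\begin{proof}
Let $L\in\DSPACE(2^{s^k})$, where $k\ge2$ is large enough that $2^{s^k}=\Omega(\log n)$. Apply Lemma~\ref{lem:fromTM} with tower counters, taking for $R_1$ a single bit of the flowchart, so that $N_1=1$. The counters have $s^k+O(1)$ levels and hence use $O(s)$ channels. The second implementation of Lemma~\ref{lem:levels} gives (2), and the first gives (3).

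Each of (2) and (3) implies (4), since live channels of a safe program are allocated. Given (4), apply Lemma~\ref{lem:toTM} with $\kappa=0$ and $u=s$. As $\log n\le2^{O(s)}$, Savitch's theorem gives (1).
\end{proof}

\begin{cor}[The Price of Types]\label{cor:price}\quad
\begin{enumerate}
\item With polynomially many channels, well-typed leak-free programs decide exactly $\mathrm{PSPACE}$, and safe leak-free programs decide exactly $\mathrm{EXPSPACE}$.
\item Some language is decided by a safe leak-free program with $O(n)$ channels, but by no well-typed leak-free program with $O(2^n)$ channels.
\item For a budget $s=\Omega(\log\log n)$, every language decided by a safe program with $O(s)$ live channels is decided by a well-typed leak-free program with $2^{s^{O(1)}}$ channels.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (1) and (3) combine Theorems~\ref{thm:inv} and~\ref{thm:safe}. For (2), we have $\NSPACE(n2^n)\subseteq\DSPACE(n^24^n)$. Take a language in $\DSPACE(8^n)$ outside the latter class.
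\end{proof}

\begin{rem}[Termination]\label{rem:term}
Part (2) holds even if the safe program must terminate on every run. Give each gauge of level $j$ its own channel, carrying $N_j$ messages, each $0$ or $1$. The value of the gauge is the number of ones. Give each level a spare channel too, and keep the channels and frames of the levels below and above the current one on two stacks.

Every gauge operation is then a single scan. We count $R_j$ up while moving the messages one by one to the spare channel, noting which values occur and flipping one if required. We then count it down while moving them back. No input can block, and nothing is retried. A level costs $O(1)$ channels, which can be freed once its messages have been consumed. Simulating a halting deterministic machine, we obtain for each language in $\DSPACE(2^{O(n)})$ a safe leak-free decider with $O(n)$ channels and no infinite runs.
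\end{rem}

\section{Revisiting the Case Study}\label{sec:revisit}

The same tools apply to reactive programs. The upper bounds below hold at every moment, and not only at the peak. We take $n\ge2$.

\begin{thm}[Optimal Buffers]\label{thm:buffer}\quad
\begin{enumerate}
\item Every well-typed leak-free bit buffer has $\Omega(n/\log n)$ allocated channels at some point of a run with at most $n$ inputs. There is such a buffer with $O(n/\log n)$ allocated channels whenever it holds at most $n$ bits.
\item For every bit buffer there is $\delta>0$ such that it has $\Omega((\log n)^\delta)$ live channels at some point of a run with at most $n$ inputs. For every $\varepsilon>0$ there is a leak-free bit buffer with $O((\log n)^\varepsilon)$ allocated channels whenever it holds at most $n$ bits.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Lower bounds.} Let $m$ and $u$ bound the numbers of live and crowded channels in runs with at most $n$ inputs. For $\sigma\in\{0,1\}^n$, consider the observer with $2n+1$ states that sends $\sigma$ and then receives $\sigma$. Its final state is reachable, so Lemma~\ref{lem:short} provides a run with short descriptions.

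The system reached just after the last input of this run is weakly bisimilar to $\mathit{Queue}(\sigma)$. Its description therefore determines $\sigma$. Counting descriptions gives
\[
n\le2^{u^k}\bigl(m\log m+\log(2n+1)\bigr)+1 .
\]
For a well-typed leak-free buffer, Lemma~\ref{lem:sharing} lets us take $u$ constant, and so $m=\Omega(n/\log n)$. For an arbitrary buffer, take $\kappa=0$ and $u=m$, which gives $m=\Omega((\log n)^{1/(k+1)})$.

\emph{Upper bounds.} Put a controller in parallel with a front end and a back end,
\[
\rec w\,\kw{in}?y.\kw{req}!y.w
\qquad\text{and}\qquad
\rec w\,\kw{req}!\bot.\kw{res}?y.\kw{out}!y.w ,
\]
where $\kw{req},\kw{res}:[\B]^\omega$ are static. The controller stores a word as two stacks coded in counters, as in Lemma~\ref{lem:fromTM}. It repeatedly receives on $\kw{req}$. It appends a received bit to the word, and on receiving $\bot$ it notes that the back end is waiting. Then, if the back end is waiting and the word is non-empty, it removes the first bit, clears the note and sends that bit on $\kw{res}$.

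Define the \emph{content} of a state as the bit on its way through the back end, followed by the stored word, followed by the bit on its way from the front end. Either end may have no bit, and a counter operation in progress is counted as not yet performed. Reductions preserve the content, and visible actions change it as they change a queue. By reliability, every state can reduce to one that accepts an input. If the content is non-empty, it can also reduce to one that offers the first bit. So relating each state to the queue of its content is a weak bisimulation.

While the content has at most $n$ bits, the counters work below $2^{O(n)}$. Permutation counters give (1). Tower counters with $N_1=1$ have $O(\log n)$ levels, and the safe implementation of Lemma~\ref{lem:levels} with $k\ge1/\varepsilon$ gives (2). Both buffers return to boundedly many channels when drained.
\end{proof}

Part (1) also limits how far one can descend from eBuff in the preorder of \cite{FDH}, with values of type $\B$. That preorder relates well-typed systems by a weak bisimulation carrying a credit. The credit changes by the difference of their costs and is never negative. Since costs add up to the change in $|M|$, a system at least as efficient as eBuff has, in related states, at most a constant number of channels more than eBuff. It is therefore a leak-free bit buffer, and it improves on the linear usage of eBuff by at most a factor $O(\log n)$.

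Part (2) shows that among safe bit buffers there is no optimal one. Each is beaten by another by a power of $\log n$.

\section{Related Work}\label{sec:related}

The calculus, its cost model and the buffers are due to Francalanza, de Vries and Hennessy \cite{FDH}, and the type system to the same authors \cite{DFH}. Teller \cite{Teller} uses types to bound the resources of processes with garbage collection. Kobayashi, Suenaga and Wischik \cite{KSW} check resource usage protocols, and Baillot and Ghyselen \cite{BG} bound time. These works analyse a given program. They do not give lower bounds over all programs with a given behaviour.

The connection between boundedly many names and Petri nets is well established; see Amadio and Meyssonnier \cite{AM}. The closest work is that of H\"uchting, Majumdar and Meyer \cite{HMM}, who translate processes with boundedly many live names into Petri nets and derive decidability results. Their translation goes through a Karp--Miller tree and gives no elementary bound. Lemma~\ref{lem:short} avoids constructing a net. Its induction is Rackoff's \cite{Rackoff}, and the separate treatment of control states and dimension follows Rosier and Yen \cite{RY}. The additions are the treatment of the budget as a target, and the dependence on crowded channels only.

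The squaring in Section~\ref{sec:counters} is Lipton's \cite{Lipton}. Mayr and Meyer \cite{MM} gave a reversible version, and Czerner \cite{Czerner} a version for population protocols with tests that are retried. Our counter is a single program for all sizes, addresses its levels by tuples of channels, and releases these channels as it shrinks.

That $m$ nodes of a pointer structure are worth $m\log m$ bits is due to van Emde Boas \cite{vEB}. The class $\NSPACE(m\log m)$ also describes $m$ agents with unique identifiers \cite{GR}. In both models a node or agent has bounded contents by definition. In Theorem~\ref{thm:inv} a channel may carry arbitrarily many messages, and the bound is a consequence of typing and leak-freedom. That theorem is an invariance result in the sense of Slot and van Emde Boas \cite{SvEB}; for the corresponding question in the $\lambda$-calculus, see \cite{ADV}. Corollary~\ref{cor:price} is similar in spirit to Pippenger's lower bound for Lisp without mutation \cite{Pippenger}, which concerns time.

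\section{Conclusion}\label{sec:concl}

We have characterised channel usage in $R\pi$ in terms of Turing machine space. Our contributions are the following.
\begin{enumerate}
\item For well-typed leak-free programs, $s$ channels are worth exactly $s\log s$ bits of nondeterministic space, the same as $s$ threads of an arbitrary safe program (Theorem~\ref{thm:inv}).
\item A leak of $u$ channels multiplies this by an exponential of a polynomial in $u$, and by no more (Theorem~\ref{thm:leak}).
\item Safe explicit deallocation decides the same languages as ideal garbage collection within the same channel budget (Theorem~\ref{thm:safe}). Requiring the deallocation to be well-typed has an exponential price (Corollary~\ref{cor:price}).
\item The optimal usage of a bit buffer is $\Theta(n/\log n)$ for well-typed leak-free programs, and an arbitrarily small power of $\log n$ for safe ones (Theorem~\ref{thm:buffer}).
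\end{enumerate}
The lower bounds use the type system only through Lemma~\ref{lem:sharing}. They therefore hold for any discipline for this calculus that guarantees safety and bounds the sharing of the channels it allows to be freed.

\subsection*{Future Work}

Our counters save channels at the expense of time, and we have not studied programs that must be economical in both. Remark~\ref{rem:term} shows that the exponential gap survives when every run must terminate, but we do not know the exact classes in that case. It would also be worthwhile to find an extension of the type system, perhaps with dynamically counted permissions, that accepts the deallocations of Lemma~\ref{lem:levels}.

\end{document}
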